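\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cg}{\mathfrak g}
\newcommand{\gc}{\mathfrak g^{\mathbb C}}
\newcommand{\ch}{\mathfrak h}
\newcommand{\chb}{\overline{\mathfrak h}}
\newcommand{\cs}{\mathfrak s}
\newcommand{\cd}{\mathfrak d}
\newcommand{\XX}{\mathcal X}
\newcommand{\debar}{\overline\partial}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\title[Dolbeault cohomology from Nomizu's theorem]
{Dolbeault cohomology of nilmanifolds\\ from Nomizu's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\Gamma\backslash G$ be a compact nilmanifold with an invariant
complex structure. We give a short proof that invariant forms compute the
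Dolbeault cohomology of $M$. This was shown by Console and Fino for an open
set of complex structures containing the rational ones, and recently by
Hasegawa, Sillari and Tomassini in general. We deduce the general case from
Nomizu's theorem and the Hodge theorem. A harmonic form with coefficients of
mean zero is paired with its conjugate to give a cocycle in an acyclic double
complex, and an induction on the degree shows that the form vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group of dimension $2n$, with Lie
algebra $\cg$ and a lattice $\Gamma$, and let $M=\Gamma\backslash G$.
Left invariant tensors on $G$ descend to $M$, where we call them
\emph{invariant}. By a theorem of Nomizu \cite{No}, invariant forms compute
the de Rham cohomology of $M$.

Denote by $\mathcal C(\cg)$ the space of invariant complex structures on $M$.
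For $J\in\mathcal C(\cg)$, the spaces $\lambda^{p,q}$ of invariant
$(p,q)$-forms make up a subcomplex of the Dolbeault complex, with cohomology
$H^{p,q}_{\debar}(\gc)$. The question is whether the map
\begin{equation}\label{iso}
H^{p,q}_{\debar}(\gc)\longrightarrow H^{p,q}_{\debar}(M)
\end{equation}
induced by the inclusion is bijective. The main theorem of Console and Fino
\cite[Theorem A]{CF} says that this is so on an open subset of each connected
component of $\mathcal C(\cg)$. We prove it in its strongest form, in which
the open subset is the whole component.

\begin{thmA}
The map \eqref{iso} is an isomorphism for every $J\in\mathcal C(\cg)$ and all
$p,q$.
\end{thmA}

In particular this covers the rational complex structures
\cite[Theorem B]{CF}. Theorem A is an easy consequence of the following
vanishing statement. Let $V$ be the space of smooth complex functions on $M$
whose integral against an invariant volume form is zero.

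\begin{thmB}
For every $J\in\mathcal C(\cg)$, the complex
$(V\otimes\lambda^{0,*},\debar)$ of $(0,*)$-forms with coefficients in $V$
has no cohomology.
\end{thmB}

The complex parallelisable case of Theorem A is due to Sakane \cite{Sak}.
Nilpotent complex structures were studied in \cite{CFGU}, and real dimension
at most six in \cite{FRR}. The proof in \cite{CF} treats rational structures
by a tower of holomorphic fibrations, comparing two spectral sequences at each
stage, and then applies Kodaira--Spencer theory.

The statement of Theorem A is due to Hasegawa, Sillari and Tomassini
\cite{HST}, and only the proof given here is new. Their argument starts from
the polynomial biholomorphism $(G,J)\cong\C^n$ of \cite{HRSTW}. It passes to
the group cohomology of $\Gamma$ through a Cartan--Leray double complex, and
uses H\"ormander's weighted estimates and interior elliptic estimates to
obtain cocycles with polynomial values. It then compares the cohomologies of
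the lattice, of an algebraic group and of a Lie algebra.

The proof below needs none of these steps, and no fibrations, spectral
sequences or deformations. Apart from elementary Lie theory it quotes two
results, Nomizu's theorem and the Hodge theorem on $M$. The idea is visible
in degree zero. If $u\in V$ is holomorphic, the matrix coefficient
\[
g\longmapsto\int_M u(xg)\,\overline{u(x)}\,dx
\]
is killed by the left invariant vector fields coming from $\cg^{0,1}$ and by
the right invariant ones coming from $\cg^{1,0}$. Together these fields form a
frame on $G$, so the matrix coefficient is constant, and hence $u=0$. In the
same way a harmonic $(0,k)$-form gives a closed $2k$-form on $G$. Nomizu's
theorem makes this form exact, and vanishing in degrees below $k$ then forces
it to be zero.

Several ingredients have earlier sources. The Laplacian on the complement of
the invariant forms was considered in \cite[Lemmas 7 and 8]{CF}, and the Lie
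algebra description of the Dolbeault complex is developed in \cite{Ro}.
Polynomial functions and their local nilpotence are central in \cite{HST}.
Lemma \ref{frame} is an infinitesimal form of the factorization
$G^{\C}=\exp\cg^{1,0}\cdot\exp\cg^{0,1}$ used in \cite{HRSTW}. The
construction in Section \ref{sW} follows the pattern of Beilinson--Bernstein
localization \cite{BB}. No result of these papers is assumed.

The paper is arranged as follows. In Section \ref{sL} we let the Laplacians of
$M$ act on cochains with values in any $\gc$-module. In Section \ref{sF} we
show that the frame above differs from the invariant one by a polynomial
matrix with polynomial inverse. Section \ref{sW} introduces the module in which
the matrix coefficients are taken. Theorems B and A are proved in Sections
\ref{sB} and \ref{sA}, and Section \ref{sE} contains an example.

\section{Laplacians with coefficients in a module}\label{sL}

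Fix $J\in\mathcal C(\cg)$ and put $\ch=\cg^{0,1}$. Since $J$ is integrable,
$\ch$ and $\chb=\cg^{1,0}$ are subalgebras, and $\gc=\ch\oplus\chb$ as a vector
space. Fix an invariant Hermitian metric on $M$, with volume form $dx$.
Modules are complex vector spaces with no topology, and tensor products are
algebraic and over $\C$.

The algebra $\gc$ acts on $C^\infty(M)$ by invariant vector fields. As $G$ is
unimodular, $dx$ is preserved by right translations. Hence $\int_M Xu\,dx=0$
for $X\in\gc$, the formal adjoint of $X$ is $-\overline X$, and
\begin{equation}\label{split}
C^\infty(M)=\C\oplus V\qquad\text{as $\gc$-modules.}
\end{equation}

In this section $\cs$ is one of $\gc$, $\ch$, $\chb$. Let $X_i$ be a basis of
$\cs$, and let $\epsilon_i$ be exterior multiplication by the $i$-th element
of the dual basis. Let $d_0$ be the Chevalley--Eilenberg differential of
$\Lambda^*\cs^*$. For a $\gc$-module $N$, define on
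$C^*(\cs,N)=N\otimes\Lambda^*\cs^*$ the operators
\[
d=\sum_i X_i\otimes\epsilon_i+1\otimes d_0,\qquad
\delta=-\sum_i\overline X_i\otimes\epsilon_i^*+1\otimes d_0^*,\qquad
\Delta=d\delta+\delta d .
\]
The adjoints are taken in the finite dimensional Hermitian space
$\Lambda^*\cs^*$. The operator $d$ is the Chevalley--Eilenberg differential,
with cohomology $H^*(\cs,N)$. All three operators commute with the maps
induced by homomorphisms of $\gc$-modules.

For $N=C^\infty(M)$ and $\cs=\gc,\ch,\chb$, we obtain respectively the de Rham
complex, the $\debar$-complex of $(0,*)$-forms and the $\partial$-complex of
$(*,0)$-forms. In each case $\delta$ is the formal adjoint of $d$, and $\Delta$
is the usual Laplacian. The two results we quote read as follows.

\begin{theorem}[Nomizu \cite{No}]\label{nomizu}
The inclusion of invariant forms induces an isomorphism
$H^*(\gc,\C)\cong H^*(\gc,C^\infty(M))$. Equivalently, by \eqref{split},
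$H^*(\gc,V)=0$.
\end{theorem}

\begin{theorem}[Hodge; see {\cite[Chapter IV]{We}}]\label{hodge}
Let $N=C^\infty(M)$. In each degree $j$ one has
$C^j(\cs,N)=\ker\Delta\oplus\im\Delta$, and the space
$\ker\Delta=\ker d\cap\ker\delta$ maps isomorphically onto $H^j(\cs,N)$.
\end{theorem}

The operators $d,\delta,\Delta$ respect \eqref{split}, so Theorem \ref{hodge}
also holds for $N=V$.

We call a module \emph{locally nilpotent} if it is a directed union of finite
dimensional submodules, each having a flag of submodules with trivial
successive quotients. This property passes to submodules and tensor products.

\begin{lemma}\label{transfer}
Let $F_1,F_0$ be locally nilpotent $\gc$-modules, and let $N$ be the cokernel
of a homomorphism $F_1\otimes V\to F_0\otimes V$. If $H^j(\cs,V)=0$, then
$\Delta$ is bijective on $C^j(\cs,N)$.
\end{lemma}

\begin{proof}
Consider the class of modules $N'$ such that $\Delta$ is bijective on
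$C^j(\cs,N')$. It contains $V$, by Theorem \ref{hodge}. Since
$N'\mapsto C^j(\cs,N')$ is exact, the class is closed under extensions. It is
also closed under directed unions, so it contains $F_1\otimes V$ and
$F_0\otimes V$. Finally, a linear map which intertwines two bijective
operators has a cokernel on which the induced operator is bijective.
\end{proof}

\begin{lemma}\label{proj}
Let $N$ be a $\gc$-module and $k\ge0$. Suppose that $\Delta$ is bijective on
$C^j(\cs,N)$ for all $j<k$. Then $H^j(\cs,N)=0$ for $j<k$. Moreover the
operator $\Pi=1-d\Delta^{-1}\delta$ on $C^k(\cs,N)$ kills $\im d$ and fixes
every element of $\ker\delta$.
\end{lemma}

\begin{proof}
Put $h=\Delta^{-1}\delta$ in degrees at most $k$. As $d^2=0$, the operators
$d$ and $\Delta$ commute. Thus $dh+hd=\Delta^{-1}(d\delta+\delta d)=1$ in
degrees below $k$, which gives the first claim. For $a$ of degree $k-1$ we get
$\Pi\,da=d(a-h\,da)=d(dha)=0$. The last claim is clear. (For $k=0$ we read
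$\Pi=1$.)
\end{proof}

\section{An adapted frame of polynomial vector fields}\label{sF}

Let $P$ be the algebra of complex functions on $G$ which are polynomial in
exponential coordinates. The group law is polynomial, so $G\times G$ acts on
$P$ by
\[
((a,b)f)(g)=f(b^{-1}ga).
\]
Differentiating gives a Lie algebra homomorphism $A\mapsto A^\#$ from
\[
\cd=\gc\oplus\gc
\]
to the complex vector fields on $G$. If tangent spaces are identified with
$\cg$ by left translation, then
\begin{equation}\label{sharp}
(X,Y)^\#_g=X-\Ad(g^{-1})Y .
\end{equation}
Let $\XX$ be the Lie algebra of vector fields whose coefficients in a left
invariant frame lie in $P$. It contains every $A^\#$, since $\Ad(g^{-1})$ is
polynomial in $g$.

\begin{lemma}\label{nilp}
The $\cd$-module $P$ is locally nilpotent.
\end{lemma}

\begin{proof}
For $f\in P$, the function $f(b^{-1}ga)$ is a polynomial in $(a,b,g)$. So the
translates of $f$ span a finite dimensional space, on which $\exp(tA)$ acts
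polynomially in $t$ for each $A\in\cg\oplus\cg$. Hence $A$ acts nilpotently on
this space, and Engel's theorem provides the flag.
\end{proof}

\begin{lemma}\label{frame}
The map $A\mapsto A^\#$ takes a basis of the subalgebra $\ch\oplus\chb$ of
$\cd$ to a basis of the $P$-module $\XX$.
\end{lemma}

\begin{proof}
By Cramer's rule, it is enough to show that the linear map
$\ch\oplus\chb\to\gc$ given by \eqref{sharp} has a nonzero determinant
independent of $g$. Let $\sigma$ span $\Lambda^n\ch$. Up to a nonzero constant
factor, the determinant is $D(g^{-1})$, where
\[
D(g)=\sigma\wedge\Ad(g)\overline\sigma\in\Lambda^{2n}\gc .
\]
This formula defines a holomorphic function on the simply connected complex
group $G^\C$ with Lie algebra $\gc$, and $D(e)\ne0$.

Let $a\in\exp\ch$ and $b\in\exp\chb$. The maps $\Ad(a)$ and $\Ad(b)$ are
unipotent and preserve $\ch$ and $\chb$ respectively. So $\Ad(a)$ fixes
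$\sigma$ and $\sigma\wedge\overline\sigma$, while $\Ad(b)$ fixes
$\overline\sigma$. Therefore
\[
D(ab)=\sigma\wedge\Ad(a)\overline\sigma
=\Ad(a)(\sigma\wedge\overline\sigma)=D(e).
\]
Since $\ch+\chb=\gc$, the products $ab$ cover a neighbourhood of $e$ in $G^\C$.
Hence $D$ is constant.
\end{proof}

\section{A module of formal matrix coefficients}\label{sW}

In this section we construct a $\cd$-module $W$ which is acyclic for
$\ch\oplus\chb$ and still detects the $L^2$ norm on $V$.

Let $E=P\otimes V\otimes V$. It is a $P$-module through the first factor, and
$A=(X,Y)\in\cd$ acts on it by
\[
A(f\otimes u\otimes v)=A^\#f\otimes u\otimes v
+f\otimes Xu\otimes v+f\otimes u\otimes Yv .
\]
The two actions are related by
\begin{equation}\label{leibniz}
A(fw)=(A^\#f)\,w+f\,Aw,\qquad f\in P,\ w\in E .
\end{equation}

We now impose on $E$ the linear relations which hold among the vector fields
$A^\#$. Define
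\[
K=\Big\{\sum f_i\otimes A_i\in P\otimes\cd\ :\ \sum f_iA_i^\#=0\Big\},
\]
\[
\mu:K\otimes E\to E,\qquad
\mu\Big(\sum f_i\otimes A_i\otimes w\Big)=\sum f_i\,A_iw .
\]
Let $\cd$ act on itself by the adjoint action. For $B\in\cd$ we have
\begin{align*}
[B^\#,fA^\#]&=(B^\#f)A^\#+f[B,A]^\#,\\
B(f\,Aw)&=(B^\#f)\,Aw+f\,[B,A]w+f\,A(Bw).
\end{align*}
The first identity shows that $K$ is a $\cd$-submodule of $P\otimes\cd$, and
the second that $\mu$ is a homomorphism of $\cd$-modules. As $K$ is stable
under multiplication by $P$, so is the image of $\mu$. Thus
\[
W=E/\im\mu
\]
is a module over both $\cd$ and $P$, and \eqref{leibniz} holds in $W$. We
write $[u,v]$ for the class of $1\otimes u\otimes v$. Then
\begin{equation}\label{uv}
(X,Y)\,[u,v]=[Xu,v]+[u,Yv].
\end{equation}

\begin{lemma}\label{W}
The module $W$ has the following properties.
\begin{enumerate}
\item[(i)] Regard $W$ as a $\gc$-module through either summand of $\cd$, and
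let $\cs$ be $\gc$, $\ch$ or $\chb$. If $H^j(\cs,V)=0$, then $\Delta$ is
bijective on $C^j(\cs,W)$.
\item[(ii)] $H^*(\ch\oplus\chb,W)=0$.
\item[(iii)] If $u\in V$ and $[u,\overline u]=0$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\cd$-modules $P$ and $K\subset P\otimes\cd$ are locally nilpotent, by
Lemma \ref{nilp} and the nilpotency of $\cd$. Each summand of $\cd$ acts
trivially on one of the two factors $V$ of $E$. So, over that summand, both
$K\otimes E$ and $E$ have the form $F\otimes V$ with $F$ locally nilpotent.
Now apply Lemma \ref{transfer} to $\mu$.

(ii) We write the de Rham complex of $W$ in two frames. For
$\xi=\sum f_iA_i^\#\in\XX$ and $w\in W$, put
$\nabla_\xi w=\sum f_i\,A_iw$. By the definition of $W$, this depends only on
$\xi$ and $w$. It is $P$-linear in $\xi$, and \eqref{leibniz} gives
$\nabla_\xi(fw)=(\xi f)w+f\nabla_\xi w$.

Let $\Omega^j$ be the space of alternating $P$-multilinear maps $\XX^j\to W$.
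As for any connection, the formula
\begin{align*}
(d^\nabla\om)(\xi_0,\dots,\xi_j)
={}&\sum_r(-1)^r\,\nabla_{\xi_r}\om(\dots,\widehat{\xi_r},\dots)\\
&+\sum_{r<s}(-1)^{r+s}\,
\om([\xi_r,\xi_s],\dots,\widehat{\xi_r},\dots,\widehat{\xi_s},\dots)
\end{align*}
defines a map $\Omega^j\to\Omega^{j+1}$.

Let $\mathfrak t\subset\cd$ be a subalgebra such that $A\mapsto A^\#$ takes a
basis of $\mathfrak t$ to a $P$-basis of $\XX$. Evaluation on the fields $A^\#$
with $A\in\mathfrak t$ is then a bijection $\Omega^j\to C^j(\mathfrak t,W)$.
It carries $d^\nabla$ to the Chevalley--Eilenberg differential, because
$\nabla_{A^\#}w=Aw$ and $[A^\#,B^\#]=[A,B]^\#$. We may take
$\mathfrak t=\gc\oplus0$ by the definition of $\XX$, and
$\mathfrak t=\ch\oplus\chb$ by Lemma \ref{frame}. Hence
\[
H^*(\ch\oplus\chb,W)\cong H^*(\gc\oplus0,W).
\]
By Theorem \ref{nomizu} and (i), $\Delta$ is bijective on
$C^*(\gc\oplus0,W)$ in all degrees. So the right hand side vanishes, by Lemma
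\ref{proj}.

(iii) Define a $P$-linear map $m:E\to C^\infty(G)$ by
\[
m(f\otimes u\otimes v)(g)=f(g)\int_M u(xg)\,v(x)\,dx .
\]
The invariance of $dx$ gives
$\int_M u(xb^{-1}ga)v(x)\,dx=\int_M u(xga)v(xb)\,dx$. Differentiating in $a$
and $b$, we get $m(Aw)=A^\#m(w)$ for $A\in\cd$. It follows that
$m\circ\mu=0$, so $m$ is defined on $W$. The value of $m([u,\overline u])$ at
$e$ is $\int_M|u|^2dx$.
\end{proof}

\begin{remark}
The image of $m$ consists of matrix coefficients with polynomial factors. We
use $W$ in place of this image because $W$ is given as a cokernel, so that (i)
requires no analysis on the noncompact group $G$.
\end{remark}

\section{Proof of Theorem B}\label{sB}

The complex in Theorem B is $C^*(\ch,V)$. We prove that $H^k(\ch,V)=0$ by
induction on $k\ge0$. Assume that $H^j(\ch,V)=0$ for $j<k$; for $k=0$ this
assumes nothing. By conjugation, $H^j(\chb,V)=0$ for $j<k$ as well.

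Put
\[
C^{i,j}=W\otimes\Lambda^i\ch^*\otimes\Lambda^j\chb{}^{\,*}.
\]
Let $d',\delta',\Delta'$ be the operators of Section \ref{sL} for $\cs=\ch$,
formed with the first summand of $\cd$ and acting as the identity on
$\Lambda^j\chb{}^{\,*}$. Let $d'',\delta'',\Delta''$ be those for $\cs=\chb$,
formed with the second summand and acting as the identity on $\Lambda^i\ch^*$.
The two summands commute, so each primed operator commutes with each doubly
primed one. The total complex, with differential $d'+(-1)^id''$ on $C^{i,j}$,
is $C^*(\ch\oplus\chb,W)$.

Let $\theta^I$ be a basis of $\Lambda^k\ch^*$, and let
$\alpha=\sum_I u_I\otimes\theta^I\in C^k(\ch,V)$ satisfy
$d\alpha=\delta\alpha=0$. By Theorem \ref{hodge} for $V$, it suffices to show
that $\alpha=0$. The conjugate form $\overline\alpha\in C^k(\chb,V)$ is also
killed by $d$ and $\delta$. So, by \eqref{uv}, the element
\[
c=\sum_{I,L}\,[u_I,\overline u_L]\otimes\theta^I\otimes\overline\theta{}^L
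\in C^{k,k}
\]
satisfies
\[
d'c=\delta'c=d''c=\delta''c=0 .
\]
In particular $c$ is a cocycle of the total complex, and by Lemma
\ref{W}(ii) it is a coboundary. Taking components of bidegree $(k,k)$, we find
\[
c=d'a+d''b,\qquad a\in C^{k-1,k},\quad b\in C^{k,k-1}.
\]

By the inductive hypothesis and Lemma \ref{W}(i), $\Delta'$ is bijective on
$C^{i,j}$ for $i<k$, and $\Delta''$ is bijective on $C^{i,j}$ for $j<k$. Hence
Lemma \ref{proj} gives two operators on $C^{k,k}$,
\[
\Pi'=1-d'(\Delta')^{-1}\delta',\qquad \Pi''=1-d''(\Delta'')^{-1}\delta''.
\]
They commute with each other, both fix $c$, and $\Pi'd'a=\Pi''d''b=0$.
Therefore
\[
c=\Pi'\Pi''c=\Pi''\Pi'd'a+\Pi'\Pi''d''b=0 .
\]
Thus $[u_I,\overline u_I]=0$ for every $I$, and Lemma \ref{W}(iii) gives
$\alpha=0$. \qed

\section{Proof of Theorem A}\label{sA}

Fix $p$. By \eqref{split}, the Dolbeault complex of $(p,*)$-forms on $M$ is the
direct sum of the subcomplexes $\lambda^{p,*}$ and $V\otimes\lambda^{p,*}$. We
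have to show that the second is acyclic.

For $\phi\in\lambda^{p,0}$ and $X\in\ch$, Cartan's formula gives
$\iota_X\debar\phi=\mathcal L_X\phi$. So $\lambda^{p,0}$ is stable under the
coadjoint action of $\ch$, which is by nilpotent operators. By Engel's theorem
it has a basis $\phi_1,\dots,\phi_r$ such that
\[
\debar\phi_i\in\sum_{l<i}\lambda^{0,1}\wedge\phi_l .
\]
Consequently the spaces
\[
S_i=\sum_{l\le i}(V\otimes\lambda^{0,*})\wedge\phi_l
\]
are subcomplexes, with $S_0=0$ and $S_r=V\otimes\lambda^{p,*}$. The map
$\beta\mapsto\beta\wedge\phi_i$ is an isomorphism of complexes from
$V\otimes\lambda^{0,*}$ to $S_i/S_{i-1}$. These quotients are acyclic by
Theorem B, and hence so is $S_r$. \qed

\section{An example with a non rational complex structure}\label{sE}

We end with an example of a known kind, for which the fibrations of \cite{CF}
do not exist. In dimension six such cases were handled in \cite{FRR} by means
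of foliations.

Let $\cg^*$ have a basis $e^1,\dots,e^6$ with
\[
de^1=de^2=de^3=0,\qquad de^4=e^1\wedge e^2,\qquad de^5=e^1\wedge e^3,\qquad
de^6=e^2\wedge e^3,
\]
and let $\Gamma$ be a lattice for the rational structure given by this basis.
For real $t$, declare the forms
\[
\om_1=e^1+te^3+ie^2,\qquad \om_2=e^3+i(e^4-te^6),\qquad \om_3=e^5+ie^6
\]
to be of type $(1,0)$. Then
\[
d\om_1=0,\qquad d\om_2=-\tfrac12\,\om_1\wedge\overline\om_1,\qquad
d\om_3=\tfrac12\,\om_1\wedge(\om_2+\overline\om_2),
\]
so they define an integrable $J$. The subspace
$[\cg,\cg]+J[\cg,\cg]=\ker\om_1$ of $\cg$ is not rational when $t$ is
irrational, and then it does not give a fibration of $M$.

Theorem A applies for every $t$. For instance,
$\debar\,\overline\om_1=\debar\,\overline\om_2=0$ and
$\debar\,\overline\om_3=\frac12\overline\om_1\wedge\overline\om_2$, so the
Hodge numbers $h^{0,q}(M)$ for $q=0,1,2,3$ are $1,2,2,1$.

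\end{document}
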